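\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Local times of solutions to rough differential equations]{Local times and occupation times of solutions to rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
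We give a pathwise answer to the existence problem for local times of solutions to rough differential equations. A deterministic condition on the driving path characterises when all elliptic controlled paths have local times with the natural scaling. For fractional Brownian motion of Hurst index $H>1/4$ we obtain, outside one null set and for all smooth vector fields at once, the Lebesgue decomposition of the occupation measure and the regularity of its density. We also show that a reflected solution spends a time $r^{1/H-1+o(1)}$ within distance $r$ of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Rough paths theory solves the equation
\begin{equation}\label{EqRDE}
dY_t=F(Y_t)\,d\bX_t,\qquad F=(V_1,\dots,V_\ell),
\end{equation}
one driving path at a time, and for all vector fields at once. Local times have so far stayed outside this picture. Recall that the occupation measure of an $\RR^d$-valued path $Y$ over a time interval $I$ is
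$$
\mu^Y_I(E):=\big|\{t\in I: Y_t\in E\}\big|,
$$
and that $Y$ has a local time if this measure has a density $L^Y_I$. At the start of their work on non-explosion, Bailleul and Catellier \cite{BC} single out the existence of local times and occupation times for solutions of \eqref{EqRDE}, with its bearing on reflection, as the main open problem of the subject. This problem is the topic of the present paper.

One might hope that the solution of an elliptic equation inherits a local time from its driver. This is false. Let $X=(X^1,X^2)$ be a typical path of a planar fractional Brownian motion of Hurst index $3/4$, so that every non-zero linear form of $X$ has a continuous local time. Lift $X$ by its Young integrals, then subtract $X^1_t-X^1_s$ from $\XX^{12}_{ts}$ and add it to $\XX^{21}_{ts}$. This gives a weak geometric $\alpha$-H\"older rough path for $1/3<\alpha<3/8$. Consider on $\RR$ the elliptic equation with $V_1(y)=1$ and $V_2(y)=y$. Its second order Euler increment at the point $0$ is
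$$
(X^1_t-X^1_s)+\XX^{12}_{ts}=\int_s^t(X^1_u-X^1_s)\,dX^2_u=o(t-s),
$$
so the solution started from $0$ never moves. In this example the local times of $X$ scale with an exponent, $3/4$, which is not the H\"older exponent of the rough path.

\medskip

Earlier work comes at the problem from four sides.

\begin{itemize}
\item A $d$-dimensional fractional Brownian motion has a jointly continuous local time when $dH<1$; see \cite{GH,Xiao}. Lou and Ouyang \cite{LO}, then Sottinen, S\"onmez and Viitasaari \cite{SSV}, obtained local times for elliptic equations driven by this process, from estimates on the law of the solution. Butkovsky, L\^e and Mytnik \cite{BLM} treat its sum with an adapted process of bounded variation when $(d+1)H<1$. These are statements about one process: the exceptional set depends on the equation and on the initial condition.

\item Bass and Burdzy \cite{BB1,BB2} proved that the local time of a real Brownian motion along a curve is almost surely bounded and continuous on balls of $\beta$-H\"older curves, for $\beta>1/2$. This is the closest precedent that we know for a result holding for a whole class of paths at once.

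\item Catellier and Gubinelli \cite{CG} introduced $\rho$-irregularity, a deterministic condition on the Fourier decay of the occupation measure; see also \cite{GG}. It gives a continuous local time when $\rho>d$, which for fractional Brownian motion means $2dH<1$. The known stability results for this notion lose part of the decay.

\item Reflected rough differential equations were solved by Aida \cite{Aida} and by Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}, without reference to a local time. Their solutions need not be unique \cite{Gassiat}.
\end{itemize}

\medskip

Our results take their simplest form for fractional Brownian motion. Given vector fields $V_1,\dots,V_\ell$ on $\RR^d$, write $U$ for the open set of points $y$ at which $V_1(y),\dots,V_\ell(y)$ span $\RR^d$.

\begin{thm}\label{ThmIntro}
Let $\bW$ be the canonical lift of an $\ell$-dimensional fractional Brownian motion of Hurst index $H\in(1/4,1)$. Outside a single null set, the following holds for every $d$, all smooth vector fields $V_1,\dots,V_\ell$ on $\RR^d$, and every solution $(Y_t)_{0\le t\le T}$ of \eqref{EqRDE} driven by $\bW$.
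\begin{itemize}
\item If $dH\ge1$, the measure $\mu^Y_{[0,T]}$ is singular.
\item If $dH<1$, the absolutely continuous part of $\mu^Y_{[0,t]}$ is its restriction to $U$. The density is continuous on $[0,T]\times U$, and it is locally of class $C^\theta$ in space for every $\theta<\frac12\big(\frac1H-d\big)$.
\end{itemize}
In particular, $Y$ has a local time if and only if $dH<1$ and $Y_t\in U$ for almost every $t$.
\end{thm}

The regularity exponent is the one that the Gaussian theory gives for fractional Brownian motion itself. For real Brownian motion it is the exact value $1/2$. Note that the vector fields may be chosen after the path has been sampled.

The existence part rests on a deterministic result, Theorem \ref{ThmCriterion}, valid for arbitrary roughness. It says that if the linear images of the driver have local times whose scaling matches its H\"older exponent, then so does every elliptic controlled path. The local time is then a H\"older continuous function of the path. For reflected equations, Theorem \ref{ThmReflection} compares the reflection term with the time spent within distance $r$ of the boundary, multiplied by $r^{1-1/H}$. The two agree up to factors $r^{\pm\eps}$. We do not prove that their ratio converges.

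The proofs use several known ideas. Coefficients are frozen on a time scale tuned to the spatial resolution, as in \cite{FP,DR}. Sums over time blocks are split into a martingale and its conditional means, as in \cite{Le}. Exponential bounds are played against the size of a family of perturbations, as in \cite{Davie,BB1}.

The main results are stated in Section \ref{SectionResults}, where Theorem \ref{ThmIntro} is deduced from two estimates. These estimates are proved in Section \ref{SectionProof}. Section \ref{SectionCorollaries} deals with stability, Fourier decay and reflection.

\medskip

\noindent\textbf{Notations.} The following conventions and standard facts are in force throughout.

\begin{itemize}
\item Time runs in $[0,1]$. Intervals are compact and of positive length, and $X_{ts}:=X_t-X_s$. A number is dyadic if it has the form $2^{-j}$ with $j\ge0$.

\item Balls $B(z,r)$ are closed. For a function $f$ on $\RR^d$ we set $f_r:=r^{-d}f(\cdot/r)$. We write $[f]_\theta$ for its H\"older seminorm and $\|f\|_{C^\theta}$ for its H\"older norm.

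\item For $\lambda\ge1$, we denote by $\cA^d_\lambda$ the set of $d\times\ell$ matrices $A$ such that $\lambda^{-1}|\xi|\le|A^{\top}\xi|\le\lambda|\xi|$ for all $\xi\in\RR^d$.

\item Vector fields are identified with first order differential operators. Let $\bX$ be a weak geometric $\alpha$-H\"older rough path with first two levels $X$ and $\XX$. For smooth compactly supported $F$, equation \eqref{EqRDE} has a unique solution from any point, forwards and backwards in time. For smooth $g$, the pair $(g(Y),Y)$ solves the equation with vector fields $(V_ig,V_i)$, and
\begin{equation}\label{EqEuler}
g(Y_t)=g(Y_s)+\sum_iV_ig(Y_s)X^i_{ts}+\sum_{i,j}V_iV_jg(Y_s)\XX^{ij}_{ts}+O\big(|t-s|^{3\alpha}\big).
\end{equation}
If $\alpha>1/4$, five derivatives of $F$ suffice, and the solutions associated with $(F,x)$ and $(\tilde F,\tilde x)$ satisfy
\begin{equation}\label{EqLip}
\|Y-\tilde Y\|_\infty\le C\big(|x-\tilde x|+\|F-\tilde F\|_{C^5}\big).
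\end{equation}
The constants in \eqref{EqEuler} and \eqref{EqLip} are then uniform for vector fields in a bounded subset of $C^5$. See \cite[Chapter 10]{FV}. A solution on a compact time interval is bounded, so one can always cut off smooth vector fields outside a large ball.

\item The letter $W$ stands for an $\ell$-dimensional fractional Brownian motion of index $H\in(1/4,1)$, with completed natural filtration $(\cF_t)$. Its canonical lift $\bW$ is adapted, and its $\alpha$-H\"older norm has moments of all orders for $\alpha<H$. The second level $\WW_{ts}$ is an $L^2$ limit of quadratic polynomials in $W$; see \cite{CQ} and \cite[Chapter 15]{FV}. Given $\cF_s$, the components of $W_t$ are independent Gaussian variables with a common deterministic variance, which is at least $c(t-s)^{2H}$.
\end{itemize}

\section{Local times of controlled paths and of solutions}\label{SectionResults}

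Pick $H\in(0,1)$, and let $X:[0,1]\to\RR^\ell$ be a deterministic path which is $\alpha$-H\"older for every $\alpha<H$. We use a weak form of Gubinelli's controlled paths \cite{Gub}, in which no regularity is asked of the derivative.

\begin{defn}
Let $\beta>H$ and $\lambda\ge1$, and let $J$ be an interval. A continuous path $Y:J\to\RR^d$ belongs to $\cD^d_{\beta,\lambda}(J)$ if for each $s\in J$ there is a matrix $Y'_s\in\cA^d_\lambda$ such that
$$
\big|Y_{ts}-Y'_sX_{ts}\big|\le\lambda\,|t-s|^\beta\qquad\text{for all }t\ge s\text{ in }J.
$$
We call such a path an \textbf{elliptic controlled path}.
\end{defn}

\begin{defn}
Assume $dH<1$. The path $X$ is \textbf{diffuse in dimension $d$} if there is an exponent $\theta\in(0,1)$ with the following property. For all $\lambda\ge1$ and $\eps>0$ there is a constant $M$ such that, for every $A\in\cA^d_\lambda$ and every interval $I$, the path $AX$ has a local time on $I$ and
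\begin{equation}\label{EqDiffuse}
\big[L^{AX}_I\big]_\theta\le M\,|I|^{1-(d+\theta)H-\eps}.
\end{equation}
\end{defn}

The exponent in \eqref{EqDiffuse} is that of a mass $|I|$ spread over a ball of radius $|I|^H$. The condition involves only equations with constant coefficients, and it does not refer to any lift of $X$.

\begin{thm}\label{ThmCriterion}
Assume $dH<1$. The following two properties are equivalent.
\begin{itemize}
\item[(a)] The path $X$ is diffuse in dimension $d$.
\item[(b)] For every $\beta>H$ there is $\gamma\in(0,1)$ with the following property. For all $\lambda\ge1$ and $\eps>0$ there is a constant $C$ such that, for every interval $J$, every $Y\in\cD^d_{\beta,\lambda}(J)$ has a local time and
\begin{equation}\label{EqControlled}
\big\|L^Y_I\big\|_\infty+|I|^{\gamma H}\big[L^Y_I\big]_\gamma\le C\,|I|^{1-dH-\eps}\qquad\text{for all }I\subset J.
\end{equation}
\end{itemize}
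When they hold, $\gamma$ can be chosen so that one also has, for $Y,\tilde Y\in\cD^d_{\beta,\lambda}(J)$ and $I\subset J$,
\begin{equation}\label{EqStability}
\big\|L^Y_I-L^{\tilde Y}_I\big\|_\infty\le C\,\|Y-\tilde Y\|_\infty^{\gamma/(d+1+\gamma)}.
\end{equation}
\end{thm}

Since $L^Y_I$ is additive in $I$, estimate \eqref{EqControlled} shows that the local time is jointly continuous in time and space. For solutions of \eqref{EqRDE} no ellipticity assumption is needed to describe the occupation measure.

\begin{thm}\label{ThmMain}
Let $\bX$ be a weak geometric rough path which is $\alpha$-H\"older for every $\alpha<H$. Let $F$ be smooth on $\RR^d$, and let $(Y_t)_{0\le t\le T}$ solve \eqref{EqRDE}.
\begin{itemize}
\item If $dH<1$ and $X$ is diffuse in dimension $d$, the restriction of $\mu^Y_{[0,t]}$ to $U$ has a density which is continuous on $[0,T]\times U$.
\item If $H>1/4$, the set $Y([0,T])\setminus U$ has zero Lebesgue measure.
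\end{itemize}
\end{thm}

The next result shows that fractional Brownian motion is diffuse, and improves on \eqref{EqControlled} for smooth equations. It also covers local times on submanifolds of codimension $d$, whatever the dimension of the equation.

\begin{thm}\label{ThmFBM}
Assume $H\in(1/4,1)$ and $dH<1$, and set $\theta_*:=\frac12\big(\frac1H-d\big)$. The following holds almost surely.
\begin{itemize}
\item The path $W$ is diffuse in dimension $d$.
\item Let $F$ be smooth on some $\RR^n$, let $(Y_t)_{0\le t\le T}$ solve \eqref{EqRDE} with driver $\bW$, and let $g:\RR^n\to\RR^d$ be smooth. Let $J$ be an interval on which the vectors $V_1g(Y_t),\dots,V_\ell g(Y_t)$ span $\RR^d$. Then for all $0\le\theta<\theta_*$ and $\eps>0$ there is a constant $C$ such that, for all $I\subset J$,
\begin{equation}\label{EqSharp}
C^{-1}|I|^{1-(d+\theta)H+\eps}\le\big\|L^{g(Y)}_I\big\|_{C^\theta}\le C\,|I|^{1-(d+\theta)H-\eps}.
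\end{equation}
\end{itemize}
\end{thm}

Theorems \ref{ThmCriterion} and \ref{ThmFBM} are proved in Section \ref{SectionProof}. We take them for granted here and derive the other two results.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $J$ be an interval during which $Y$ stays in $U$, and pick $\alpha\in(H/2,H)$. By compactness and \eqref{EqEuler}, we have $Y\in\cD^d_{2\alpha,\lambda}(J)$ for $\lambda$ large, with $Y'_s=F(Y_s)$. So $Y$ has a jointly continuous local time on $J$, by Theorem \ref{ThmCriterion}. Now fix a ball contained in $U$. The times at which $Y$ lies in this ball form a compact set, which is covered by finitely many disjoint intervals $J_1,\dots,J_m$ of the above kind. On the ball we have
\begin{equation}\label{EqLocalise}
\mu^Y_{[0,t]}=\sum_{k=1}^m\mu^Y_{J_k\cap[0,t]}.
\end{equation}
This proves the first item.

For the second item, pick $\alpha\in(1/4,H)$. If $F(Y_s)=0$ for some $s$, then $Y$ is constant by uniqueness and there is nothing to prove. So we assume that $F$ does not vanish along $Y$, which settles the case $d=1$. Cut $[0,T]$ into $O(1/\tau)$ intervals of length at most $\tau$.

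Suppose $d\ge3$. If $Y_s\notin U$, the range of $F(Y_s)$ lies in a hyperplane. By \eqref{EqEuler}, during $[s,s+\tau]$ the path then stays in a box with $d-1$ sides of length $C\tau^\alpha$ and one side of length $C\tau^{2\alpha}$. Apply this, in each interval, at the first time at which $Y\notin U$. We find that $Y([0,T])\setminus U$ has volume at most $C\tau^{(d+1)\alpha-1}$, which tends to $0$ with $\tau$.

Suppose $d=2$. Let $E$ be the set where $F$ has rank one, and let $E^*\subset E$ be the set of its points of Lebesgue density one. As $E\setminus E^*$ is negligible, it suffices to show that $Y([0,T])\cap E^*$ is negligible. Near a given point of $E$ some field $V_k$ does not vanish, so there are smooth local coordinates $(f,g)$ with $V_kg=0$. Let $O$ be a small neighbourhood of that point, relatively compact in the chart. On $E$ all the fields are parallel to $V_k$, so all the functions $V_jg$ vanish on $E\cap O$. Their gradients therefore vanish on $E^*\cap O$, and so do the functions $V_iV_jg$. If $Y_s\in E^*\cap O$ and $s\le t\le s+\tau$, with $\tau$ small, then \eqref{EqEuler} gives
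$$
|f(Y_t)-f(Y_s)|\le C\tau^\alpha,\qquad|g(Y_t)-g(Y_s)|\le C\tau^{3\alpha}.
$$
The points of $E^*\cap O$ visited during one of our intervals thus lie in a set of area $C\tau^{4\alpha}$. The total area is at most $C\tau^{4\alpha-1}$, which tends to $0$. Countably many sets $O$ cover $E$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIntro}]
For $dH<1$, the decomposition and the continuity of the density follow from Theorem \ref{ThmMain} and the first item of Theorem \ref{ThmFBM}. The $C^\theta$ regularity follows from \eqref{EqLocalise} and \eqref{EqSharp}, with $g=\mathrm{Id}$.

Assume $dH\ge1$. The map $w\mapsto2^Hw(\cdot/2)$ preserves the Gaussian law of $W$. It is mixing, because $u^{-H}\EE[W^i_sW^i_u]\to0$ as $u\to0$. Each event $\{\sup_{[0,1]}|W|<\eps\}$ has positive probability, so it recurs infinitely often under this map. By stationarity of increments and Fubini's theorem, we have almost surely, for almost every $t$,
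$$
\liminf_{\tau\to0}\,\tau^{-H}\sup_{0\le u\le\tau}|W_{t+u}-W_t|=0.
$$
This event does not involve the equation. On it, \eqref{EqEuler} shows that every solution $Y$ has the same property. So for almost every $t$ there are positive sequences $\tau_k,\eps_k\to0$ such that $Y([t,t+\tau_k])\subset B(Y_t,\rho_k)$, with $\rho_k:=\eps_k\tau_k^H$. Then
$$
\rho_k^{-d}\,\mu^Y_{[0,T]}\big(B(Y_t,\rho_k)\big)\ge\eps_k^{-d}\,\tau_k^{1-dH}\longrightarrow\infty.
$$
The measure $\mu^Y_{[0,T]}$ is thus carried by the points at which its upper density is infinite. These points form a Lebesgue null set, by the differentiation theorem.
\end{proof}

\section{Complete proofs of Theorems \ref{ThmCriterion} and \ref{ThmFBM}}\label{SectionProof}

Both proofs follow one pattern. The oscillation of the occupation measure at a small scale is bounded in terms of the mass that this same measure gives to small balls. Such a bound improves itself when it is summed over scales. Lemma \ref{LemBootstrap} does the summation in the deterministic case. The only probabilistic estimate is Proposition \ref{PropMartingale}.

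Fix a smooth function $\phi\ge0$ on $\RR^d$, supported in $B(0,1)$ and of integral one. Set $\psi:=\phi_{1/2}-\phi$. Given a finite positive measure $\mu$, write $m(r):=\|\phi_r*\mu\|_\infty$. Integrating $\phi_r*\mu$ over $B(z,R+r)$ shows that
\begin{equation}\label{EqBalls}
\mu\big(B(z,R)\big)\le CR^d\,m(r)\qquad\text{for all }R\ge r.
\end{equation}

\begin{lem}\label{LemBootstrap}
Let $r_0>0$ and $0<\gamma\le1/2$. Assume that
$$
\|\psi_r*\mu\|_\infty\le(r/r_0)^{2\gamma}\,m(r)\qquad\text{for all }0<r\le r_0.
$$
Then $\mu$ has a density $f$, and $\|f\|_\infty+r_0^\gamma[f]_\gamma\le C\,r_0^{-d}\mu(\RR^d)$, with $C$ depending only on $d$, $\phi$ and $\gamma$.
\end{lem}

\begin{proof}
Set $S:=r_0^{-d}\mu(\RR^d)$, and let $r$ range over the numbers $2^{-j}r_0$. We have $m(r_0)\le CS$ and $m(r/2)\le\big(1+(r/r_0)^{2\gamma}\big)m(r)$. The infinite product converges, so $m(r)\le CS$ for all these $r$. Hence $\phi_r*\mu$ converges uniformly to a density $f$ of $\mu$, with
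$$
\|f\|_\infty\le CS,\qquad\|f-\phi_r*f\|_\infty\le CS(r/r_0)^{2\gamma}.
$$
As $\phi_r*f$ is $CS/r$-Lipschitz, we get $|f(y)-f(z)|\le CS\big((r/r_0)^{2\gamma}+|y-z|/r\big)$. For $|y-z|\le r_0$, take $r$ comparable to $(r_0|y-z|)^{1/2}$. For $|y-z|>r_0$, use the bound on $\|f\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
Property (b) implies (a), because $AX\in\cD^d_{\beta,\lambda}([0,1])$ for $A\in\cA^d_\lambda$. Assume (a), and set
$$
h:=\frac{\beta+\theta H}{1+\theta}\in(H,\beta),\qquad\kappa:=\theta\Big(1-\frac Hh\Big)\in(0,\theta).
$$
Fix a small $\eps>0$, a path $Y\in\cD^d_{\beta,\lambda}(J)$ and an interval $I\subset J$. Write $\mu:=\mu^Y_I$. The constants below do not depend on $Y$, $I$ or $J$.

Let $0<r\le|I|^H$ and $\tau:=\min(|I|,r^{1/h})$, so that $\tau^h\le r\le\tau^H$. Cut $I$ into intervals $I_k=[u_k,u_{k+1}]$ with lengths in $[\tau/2,\tau]$, and set
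$$
\bar Y_t:=Y_{u_k}+Y'_{u_k}X_{tu_k}\qquad\text{for }t\in I_k.
$$
Then $|Y_t-\bar Y_t|\le\lambda\tau^\beta\le\lambda r$. So for every $z\in\RR^d$,
$$
\big|\psi_r(z-Y_t)-\psi_r(z-\bar Y_t)\big|\le Cr^{-d-1}\tau^\beta\,\mathbf 1_{|Y_t-z|\le(1+\lambda)r}.
$$
Integrating in time and using \eqref{EqBalls}, we get
\begin{equation}\label{EqError}
\Big|\psi_r*\mu(z)-\sum_k\int_{I_k}\psi_r(z-\bar Y_t)\,dt\Big|\le C\,\frac{\tau^\beta}r\,m(r).
\end{equation}
On $I_k$ the path $\bar Y$ is a translate of $Y'_{u_k}X$. Since $\psi_r$ has zero integral and is supported in $B(0,r)$, assumption \eqref{EqDiffuse} gives
$$
\Big|\int_{I_k}\psi_r(z-\bar Y_t)\,dt\Big|\le Cr^\theta\tau^{1-(d+\theta)H-\eps}.
$$
This integral vanishes unless $\bar Y(I_k)$ meets $B(z,r)$, in which case $Y(I_k)\subset B(z,C\tau^{H-\eps})$. Each such interval gives mass at least $\tau/2$ to that ball. By \eqref{EqBalls}, there are at most $C\tau^{d(H-\eps)-1}m(r)$ of them. Together with \eqref{EqError}, this yields
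$$
\|\psi_r*\mu\|_\infty\le C\Big(\tau^{-(d+1)\eps}\Big(\frac r{\tau^H}\Big)^\theta+\frac{\tau^\beta}r\Big)\,m(r).
$$
We simplify the right hand side with three remarks. The inequality $\tau^h\le r$ is equivalent to $\tau^\beta/r\le(r/\tau^H)^\theta$. For either value of $\tau$ we have $(r/\tau^H)^\theta\le(r/|I|^H)^\kappa$. Finally $\tau\ge r^{1/H}$. So, with $\eps':=(d+1)\eps/H$ and some $C_1\ge1$,
$$
\|\psi_r*\mu\|_\infty\le C_1r^{-\eps'}\Big(\frac r{|I|^H}\Big)^\kappa m(r)=\Big(\frac r{r_0}\Big)^{\kappa-\eps'}m(r),
\qquad r_0:=\Big(\frac{|I|^{\kappa H}}{C_1}\Big)^{1/(\kappa-\eps')}.
$$
Here we take $\eps$ so small that $\eps'\le\kappa/2$. Then $r_0\le|I|^H$, and Lemma \ref{LemBootstrap} applies with any $\gamma\le\kappa/4$. It gives
$$
\|L^Y_I\|_\infty\le C|I|\,r_0^{-d},\qquad[L^Y_I]_\gamma\le C|I|\,r_0^{-d-\gamma}.
$$
The power of $|I|$ in $r_0$ tends to $H$ as $\eps\to0$, so \eqref{EqControlled} follows.

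Choose $\gamma$ so that also $(d+\gamma)H<1$. Then $[L^Y_I]_\gamma$ is bounded uniformly in $I$. Comparing each local time with its convolution with $\phi_r$, we get for all $r>0$
$$
\|L^Y_I-L^{\tilde Y}_I\|_\infty\le Cr^\gamma+Cr^{-d-1}\|Y-\tilde Y\|_\infty.
$$
Optimising in $r$ gives \eqref{EqStability}.
\end{proof}

We turn to fractional Brownian motion. Fix $n\ge d$, and let $\pi$ be the projection of $\RR^n$ on its first $d$ coordinates. For integers $k\ge6$ and $\lambda\ge1$, let $\cV_{k,\lambda}$ be the set of pairs $(F,x)$ such that $x\in B(0,\lambda)\subset\RR^n$, and $F$ is supported in $B(0,\lambda)$ with $\|F\|_{C^k}\le\lambda$. Given such a pair, let $Y$ be the solution driven by $\bW$ with $Y_0=x$, and set $Z:=\pi Y$. Note that $Y$ stays in $B(0,\lambda)$.

An interval $I$ is \emph{admissible} if $\pi F(Y_t)\in\cA^d_\lambda$ for all $t\in I$. A \emph{kernel of order $N$} is a smooth function on $\RR^d$, supported in $B(0,1)$, whose integral against every polynomial of degree less than $N$ is zero.

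\begin{prop}\label{PropMartingale}
For every $\delta>0$ there are integers $k$ and $N$ with the following property. Given $\lambda$ and a kernel $\Psi$ of order $N$, there is almost surely a finite constant $C$ such that
\begin{equation}\label{EqKey}
\Big|\int_I\Psi\Big(\frac{Z_t-z}r\Big)dt\Big|\le Cr^{-\delta}\Big(r^{1/H}+\sqrt{r^{1/H}\nu}+r^2\nu\Big),\qquad\nu:=\mu^Z_I\big(B(z,r^{1-\delta})\big),
\end{equation}
for all $(F,x)\in\cV_{k,\lambda}$, all admissible intervals $I$, all $z\in\RR^d$ and all dyadic $r$.
\end{prop}

\begin{proof}
Set $\eta:=\delta/8$. We may assume that $\eta<1/8$ and that $\alpha:=H(1-2\eta)/(1-\eta)$ is greater than $1/4$. Choose $k\ge5+5n/\eta$ and $N\ge5/\eta$. It suffices to treat $|z|\le\lambda+1$ and small $r$. Here and below, ``small'' means below a random threshold which does not depend on $(F,x,z,I)$. The constants in Steps 3 and 4 are deterministic.

\smallskip
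\emph{Step 1. Reduction to a finite family.} By the Kolmogorov--Tikhomirov theorem \cite{KT}, a bounded set of $C^m$ functions on a cube of $\RR^n$ is covered by $\exp(C\rho^{-n/m})$ balls of radius $\rho$ for the uniform norm. Apply this with $m=k-5$ to the derivatives of $F$ of order at most five. We obtain a deterministic set $\cN_r$ of at most $\exp(Cr^{-\eta})$ triples $(F,x,z)$, which is $r^5$-dense among all triples when $F$ is measured in $C^5$.

By \eqref{EqLip}, replacing a triple by its neighbour in $\cN_r$ moves $Y$ and $z$ by $O(r^5)$. This changes the left hand side of \eqref{EqKey} by $O(r^4)$, which is $O(r^{1/H})$. For small $r$, it also keeps $\pi F(Y_t)$ in $\cA^d_{2\lambda}$ on $I$. So it suffices to prove \eqref{EqKey} for triples in $\cN_r$, for intervals on which $\pi F(Y_t)\in\cA^d_{2\lambda}$, and with $\nu$ replaced by
$$
\nu':=\mu^Z_I\big(B(z,r^{1-4\eta})\big).
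$$

\smallskip
\emph{Step 2. Prediction from the past.} Set $\sigma:=r^{(1-\eta)/H}$, so that $\sigma^\alpha=r^{1-2\eta}$. Put $t_i:=i\sigma$ and $I_i:=[t_{i+1},t_{i+2}]$, for the indices $i\ge0$ with $t_{i+2}\le1$. Write $G(y)\WW:=\sum_{j,l}V_jV_l\mathrm{Id}(y)\,\WW^{jl}$. For $t\in I_i$, define
\begin{align*}
w_i(t)&:=r^{-1}\big(Z_{t_i}+\pi F(Y_{t_i})W_{tt_i}-z\big),\\
p_i(t)&:=\Psi\big(w_i(t)\big)+r^{-1}D\Psi\big(w_i(t)\big)\,\pi G(Y_{t_i})\WW_{tt_i}.
\end{align*}
Let $\chi_i$ be the indicator function of the $\cF_{t_i}$-measurable event
$$
\big\{|Z_{t_i}-z|\le r^{1-3\eta}\text{ and }\pi F(Y_{t_i})\in\cA^d_{2\lambda}\big\}.
$$
Set $\Xi_i:=1+r^{-1}\sup_{t\in I_i}|\WW_{tt_i}|$ and
$$
P_i:=\chi_i\,\mathbf 1_{\Xi_i\le2}\int_{I_i}p_i(t)\,dt.
$$
Then $P_i$ is $\cF_{t_{i+2}}$-measurable, and $|P_i|\le C_0\sigma\chi_i$ for a deterministic constant $C_0$.

For $t\in I_i$ we have $|Z_{tt_i}|\le Cr^{1-2\eta}$ and $|\WW_{tt_i}|\le Cr^{2-4\eta}$. In particular $\Xi_i\le2$ for all $i$ when $r$ is small. By \eqref{EqEuler},
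$$
\frac{Z_t-z}r=w_i(t)+r^{-1}\pi G(Y_{t_i})\WW_{tt_i}+O(r^{2-6\eta}),
$$
and the middle term is $O(r^{1-4\eta})$. Taylor's formula gives $\Psi((Z_t-z)/r)=p_i(t)+O(r^{2-8\eta})$. If $|Z_{t_i}-z|>r^{1-3\eta}$ and $r$ is small, then $\Psi((Z_t-z)/r)$ vanishes on $I_i$. So, for small $r$ and whenever $\pi F(Y_{t_i})\in\cA^d_{2\lambda}$,
\begin{equation}\label{EqPrediction}
\Big|\int_{I_i}\Psi\Big(\frac{Z_t-z}r\Big)dt-P_i\Big|\le Cr^{2-8\eta}\,\sigma\chi_i.
\end{equation}

\smallskip
\emph{Step 3. The conditional means are negligible.} Write $\EE_i$ for the conditional expectation given $\cF_{t_i}$, and fix $t\in I_i$. We have $W_{tt_i}=\EE_iW_{tt_i}+\varsigma\zeta$, where $\zeta$ is a standard Gaussian vector independent of $\cF_{t_i}$ and $\varsigma\ge c\sigma^H=cr^{1-\eta}$. Hence
$$
w_i(t)=w_0+\rho A\zeta,\qquad\rho:=\varsigma/r\ge cr^{-\eta},
$$
where $w_0$ and $A:=\pi F(Y_{t_i})$ are $\cF_{t_i}$-measurable.

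The variable $p_i(t)$ is a linear combination, with bounded $\cF_{t_i}$-measurable coefficients, of terms $\Theta(w_i(t))\,\Xi$. Here $\Theta$ is $\Psi$ or one of its first derivatives, so it is a kernel of order $N$, and $\Xi$ is $1$ or an entry of $r^{-1}\WW_{tt_i}$. As $\Xi$ is an $L^2$ limit of quadratic polynomials in $W$, we have
$$
\EE\big[\Xi\,\big|\,\cF_{t_i},\zeta\big]=Q(\zeta)
$$
for a polynomial $Q$ of degree at most two with $\cF_{t_i}$-measurable coefficients. Expanding $Q$ in Hermite polynomials shows that these coefficients are bounded by $C(\EE_i\Xi^2)^{1/2}$.

On the event $\{\chi_i=1\}$ we have $A\in\cA^d_{2\lambda}$. Multiply the standard Gaussian measure on $\RR^\ell$ by $Q$, and let $q$ be the density of its image under $A$. This is a polynomial of degree at most two times a non-degenerate Gaussian density, and $\|D^Nq\|_\infty\le C(\EE_i\Xi^2)^{1/2}$. Since $\Theta$ annihilates the Taylor polynomial of $q$ of degree $N-1$, we obtain
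\begin{equation}\label{EqFlat}
\big|\EE_i\big[\Theta(w_i(t))\,\Xi\big]\big|=\Big|\int\Theta(w)\,\rho^{-d}q\Big(\frac{w-w_0}\rho\Big)dw\Big|\le C\rho^{-N}(\EE_i\Xi^2)^{1/2}.
\end{equation}
We have $\rho^{-N}\le Cr^5$. Taking into account the truncation in the definition of $P_i$, we get
$$
\sum_i|\EE_iP_i|\le\Gamma_r:=C\sigma\sum_i\Big(r^5(\EE_i\Xi_i^2)^{1/2}+\EE_i\big[\Xi_i\mathbf 1_{\Xi_i>2}\big]\Big).
$$
The random variable $\Gamma_r$ does not depend on $(F,x,z)$. Every $L^p$ norm of $\Xi_i-1$ is $O(r^{1-4\eta})$, so $\EE\Gamma_r\le Cr^5$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Gamma_r\le r^4$ for small dyadic $r$.

\smallskip
\emph{Step 4. The fluctuations.} Fix a triple in $\cN_r$ and set $\Delta_i:=P_i-\EE_iP_i$. The $\Delta_i$ with indices of a given parity are martingale differences. They satisfy $|\Delta_i|\le2C_0\sigma\chi_i$, and $\chi_i$ is predictable. Fix a parity, a starting index and an integer $j\ge1$. Consider the sum of the first $j$ subsequent terms for which $\chi_i=1$, or of all of them if there are fewer. By the Azuma--Hoeffding inequality, its modulus exceeds $2C_0\sigma r^{-\eta}\sqrt j$ with probability at most $2\exp(-r^{-2\eta}/2)$.

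There are at most $C\sigma^{-2}\exp(Cr^{-\eta})$ choices of the triple, the parity, the starting index and $j$. The Borel--Cantelli lemma applies again. Almost surely, for small dyadic $r$, all triples in $\cN_r$ and all $i_0\le i_1$,
\begin{equation}\label{EqAzuma}
\Big|\sum_{i=i_0}^{i_1}\Delta_i\Big|\le4C_0\,\sigma r^{-\eta}\Big(\sum_{i=i_0}^{i_1}\chi_i\Big)^{1/2}.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} Let $I$ be as at the end of Step 1, and sum over the indices $i$ such that $[t_i,t_{i+2}]\subset I$. The corresponding bl|ocks $I_i$ cover $I$ up to a set of measure at most $3\sigma$. If $\chi_i=1$ and $r$ is small, then $Z(I_i)\subset B(z,r^{1-4\eta})$. Hence $\sigma\sum_i\chi_i\le\nu'$. By \eqref{EqPrediction}, Step 3 and \eqref{EqAzuma},
$$
\Big|\int_I\Psi\Big(\frac{Z_t-z}r\Big)dt\Big|\le C\Big(\sigma+r^{2-8\eta}\nu'+r^4+r^{-\eta}\sqrt{\sigma\nu'}\Big).
$$
Since $\sigma\le r^{1/H-4\eta}$ and $\delta=8\eta$, this is the required bound.
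\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFBM}]
We first prove the upper bound in \eqref{EqSharp} for the paths $Z$ of Proposition \ref{PropMartingale}, uniformly over $\cV_{k,\lambda}$ and over admissible intervals. Thanks to the margin $\eps$, it suffices to treat countably many pairs $(\theta,\eps)$, with $\theta\in(0,\theta_*)$ and $\theta\ne1$. Note that $\theta_*<3/2$. Choose $\delta$ so small that $\delta':=(d+1)\delta$ satisfies $\delta'<\theta_*-\theta$ and $3\delta'\le\eps$. Let $k$ and $N$ be given by the proposition.

Pick two smooth even functions $\Phi$ and $b$ supported in $B(0,1/2)$. We ask that $\Phi$ has integral one and vanishing moments of degrees $1,\dots,N-1$. We ask that $b\ge0$, with $b\ge1$ on $B(0,1/4)$. The function $\Psi^0:=\Phi_{1/2}-\Phi$, its derivatives of orders one and two, and the function $b-b*\Phi$ are kernels of order $N$. We work on the event where \eqref{EqKey} holds for these kernels and for all integers $\lambda$.

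Let $I$ be admissible, write $\mu:=\mu^Z_I$, and set
$$
S(r):=\sup_{z\in\RR^d,\ R\ge r}R^{-d}\mu\big(B(z,R)\big).
$$
This quantity is finite and non-increasing in $r$. In \eqref{EqKey} we have $\nu\le r^{(1-\delta)d}S(r)$. So each of our kernels $\Psi$ satisfies
\begin{equation}\label{EqScales}
\|\Psi_r*\mu\|_\infty\le Cr^{-\delta'}\Big(r^{2\theta_*}+r^{\theta_*}\sqrt{S(r)}+r^2S(r)\Big).
\end{equation}
Let $r_1$ be the dyadic number with $r_1\le|I|^H<2r_1$, so that $|I|r_1^{-d}\le Cr_1^{2\theta_*}$. For dyadic $r\le r_1$ we have
$$
b_r*\mu=(b-b*\Phi)_r*\mu+b_r*\Big(\Phi_{r_1}*\mu+\sum_{r<r'\le r_1}\Psi^0_{r'}*\mu\Big),
$$
where the sum runs over dyadic $r'$. Moreover $\mu(B(z,r/4))\le r^d\,b_r*\mu(z)$. We use this at all dyadic scales between $r$ and $r_1$, and we use the trivial bound $\mu(\RR^d)=|I|$ for radii larger than $r_1/4$. Summing \eqref{EqScales} gives
$$
S(r)\le C\Big(r_1^{2\theta_*-\delta'}+r_1^{\theta_*-\delta'}\sqrt{S(r)}+r_1^{2-\delta'}S(r)\Big).
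$$
If $|I|$ is small enough, the last term can be absorbed in the left hand side. We then get $S(r)\le Cr_1^{2\theta_*-2\delta'}$, uniformly in $r$. Insert this in \eqref{EqScales}. For $j=0,1,2$ and dyadic $r\le r_1$, we find
$$
\big\|D^j(\Psi^0_r*\mu)\big\|_\infty\le Cr^{\theta_*-\delta'-j}\,r_1^{\theta_*-2\delta'}\le Cr^{\theta-j}\,r_1^{2\theta_*-\theta-3\delta'}.
$$
Hence $\sum_{r\le r_1}\Psi^0_r*\mu$ converges uniformly, and its $C^\theta$ norm is at most $Cr_1^{2\theta_*-\theta-3\delta'}$. To bound an increment between two points $y$ and $z$, one splits the sum at $r\simeq|y-z|$ in the usual way. The remaining part $\Phi_{r_1}*\mu$ of $\mu$ has $C^\theta$ norm at most $Cr_1^{2\theta_*-\theta}$. As $(2\theta_*-\theta)H=1-(d+\theta)H$, the upper bound follows for short intervals. Longer intervals are unions of a bounded number of short ones.

To obtain the first item of the theorem, take $n=d$ and $x=0$. Let $F$ be a matrix $A\in\cA^d_\lambda$ times a cut-off function equal to one on $B(0,1+\lambda\sup|W|)$. Then $Z=AW$. All these pairs belong to one class $\cV_{k,\lambda'}$, for which every interval is admissible. So the bound is uniform in $A$, and $W$ is diffuse.

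For the second item, apply the bound to the equation solved by $(g(Y),Y)$, cut off outside a large ball. Its data belong to $\cV_{k,\lambda}$, and $J$ is admissible, as soon as $\lambda$ is large enough.

It remains to prove the lower bound in \eqref{EqSharp}. The function $L:=L^{g(Y)}_I$ has integral $|I|$. It is supported in a ball of radius $R=C|I|^\alpha$, for any $\alpha<H$. Taylor's formula at a point of the boundary of this ball gives $\|L\|_\infty\le CR^\theta\|L\|_{C^\theta}$. Therefore $|I|\le CR^{d+\theta}\|L\|_{C^\theta}$, as required.
\end{proof}

\section{Corollaries and extensions}\label{SectionCorollaries}

Section \ref{SubsectionStability} records what Theorem \ref{ThmCriterion} says about perturbations. Section \ref{SubsectionFourier} describes the occupation measure in all dimensions, including those where there is no local time. Reflected equations are treated in Section \ref{SubsectionReflection}.

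\subsection{Perturbations of the path and of the equation}\label{SubsectionStability}

Theorem \ref{ThmCriterion} does not ask that $Y$ solve an equation of any particular form. It applies to equations with a bounded drift, or with time-dependent, path-dependent or anticipating coefficients, as soon as the solution is an elliptic controlled path. Here are two instances.

\begin{cor}
Assume $H\in(1/4,1)$ and $dH<1$. The following holds almost surely.
\begin{itemize}
\item Suppose $\ell=d$ and $\beta\in(H,1]$. On every bounded set of $\beta$-H\"older curves $f$, the map $f\mapsto L^{W-f}_{[0,1]}$ is well defined, bounded and H\"older continuous for the uniform norms.
\item On every set of data $(x,F)$ such that $F$ is bounded in $C^5$ and takes its values in a fixed $\cA^d_\lambda$, the local time of the solution is a H\"older continuous function of $(x,F)\in\RR^d\times C^5$, for the uniform norm.
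\end{itemize}
\end{cor}

\begin{proof}
In each case all the paths belong to a single class $\cD^d_{\beta',\lambda'}([0,1])$. Apply Theorem \ref{ThmFBM}, then \eqref{EqControlled} and \eqref{EqStability}. For the second item, use also \eqref{EqLip}.
\end{proof}

For $H=1/2$ and $d=1$, the first item recovers the boundedness and the continuity proved by Bass and Burdzy \cite{BB2}.

\subsection{Fourier decay of the occupation measure}\label{SubsectionFourier}

The next statement puts no restriction on $dH$.

\begin{cor}
Assume $H\in(1/4,1)$. The following holds almost surely. Let $F$ be smooth on some $\RR^d$, let $(Y_t)_{0\le t\le T}$ be a solution driven by $\bW$, and let $J$ be an interval during which $Y$ stays in $U$. For every $\eps>0$ there is a constant $C$ such that
$$
\Big|\int_Ie^{\mathrm i\,\xi\cdot Y_t}\,dt\Big|\le C\,|I|^{1/2}\,|\xi|^{-\frac1{2H}+\eps}\qquad\text{for all }I\subset J\text{ and }|\xi|\ge1.
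$$
\end{cor}

\begin{proof}
Let $r$ be the dyadic number with $1\le r|\xi|<2$, and set $v:=r\xi$. Run the proof of Proposition \ref{PropMartingale} with $n=d$ and $z=0$, taking for $\Psi(w)$ the function $\cos(v\cdot w)$ or $\sin(v\cdot w)$. Three changes are needed.

First, the vector $v$ takes the place of $z$ in the family $\cN_r$. Moving it by $r^5$ changes the integral by $O(r^4)$. Second, the condition on $|Z_{t_i}-z|$ is removed from the definition of $\chi_i$, so $\nu$ and $\nu'$ are replaced by $|I|$. Third, the integral in \eqref{EqFlat} is now bounded by $C|\hat q(\rho v)|$, which is again at most $C\rho^{-N}(\EE_i\Xi^2)^{1/2}$. The rest of the proof uses only the bounds on $\Psi$ and on its first two derivatives. We obtain
$$
\Big|\int_Ie^{\mathrm i\,\xi\cdot Y_t}\,dt\Big|\le Cr^{-\delta}\Big(r^{1/H}+\sqrt{r^{1/H}|I|}+r^2|I|\Big).
$$
If $|I|\ge r^{1/H}$, the middle term dominates, because $1/H<4$. Otherwise the trivial bound $|I|\le(r^{1/H}|I|)^{1/2}$ suffices.
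\end{proof}

Interpolating with the trivial bound shows that all these solutions are $\rho$-irregular on $J$, in the sense of \cite{CG}, for every $\rho<1/(2H)$. So no decay is lost in passing from $W$ to $Y$. The rate cannot be improved, since the integral has modulus at least $|I|/2$ when $|\xi|\le c|I|^{-\alpha}$ and $\alpha<H$.

\subsection{Reflected equations}\label{SubsectionReflection}

For reflected Brownian motion, L\'evy's theorem identifies the reflection term, up to a constant, with the limit of $r^{-1}$ times the time spent within distance $r$ of the boundary. We determine here the power of $r$ that must replace $r^{-1}$. Let again $X$ be a deterministic path which is $\alpha$-H\"older for every $\alpha<H$, with $H\in(0,1)$.

\begin{defn}
The path $X$ has \textbf{sharp minima} if for every small $\eps>0$ there is a constant $M$ such that, for all unit vectors $e\in\RR^\ell$, all intervals $I$ and all $r>0$,
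$$
\big|\big\{t\in I:e\cdot X_t\le\min_I(e\cdot X)+r\big\}\big|\le Mr^{1/H-\eps}.
$$
\end{defn}

\begin{lem}\label{LemMinima}
For $H\in(1/4,1)$, the path $W$ almost surely has sharp minima.
\end{lem}

\begin{proof}
Apply Proposition \ref{PropMartingale} with $n=d=1$ and a small $\delta$ to the paths $Z=e\cdot W$, as in the proof of Theorem \ref{ThmFBM}. Choose a kernel $\Psi$ of order $N$ with $\Psi\ge0$ on $[0,1]$ and $\Psi\ge1$ on $[0,1/2]$. Such a kernel exists, because finitely many moments can be corrected by a function supported in $(-1,-1/2)$.

Take $z:=\min_IZ$ and $T(r):=\mu^Z_I([z,z+r])$. The path does not go below $z$, so \eqref{EqKey} gives, for dyadic $r$,
$$
T(r/2)\le Cr^{-\delta}\Big(r^{1/H}+\sqrt{r^{1/H}T(r^{1-\delta})}+r^2T(r^{1-\delta})\Big).
$$
Suppose that $T(r)\le Cr^a$ for all $r$, for some $a\in[0,1/H]$. Since $1/H<4$, the same bound then holds with $\frac12(a+1/H)-5\delta$ in place of $a$. Starting from $a=0$, we reach an exponent greater than $1/H-11\delta$ in finitely many steps. All the constants are uniform in $e$ and $I$.
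\end{proof}

\begin{thm}\label{ThmReflection}
Assume that $X$ has sharp minima, and let $Z\in\cD^1_{\beta,\lambda}(J)$ with $\beta>H$. Let $K$ be a continuous non-decreasing function on $J$ such that $R:=Z+K$ is non-negative and $K$ is constant on every interval where $R>0$. Then for every $\eps>0$ there is a constant $C$ such that, for all $[s,t]\subset J$ and $0<r\le1$,
$$
C^{-1}r^\eps\,(K_{ts}-r)\le r^{1-1/H}\,\mu^R_{[s,t]}\big([0,r]\big)\le Cr^{-\eps}\,(K_{ts}+r).
$$
\end{thm}

\begin{proof}
Write $T(r):=\mu^R_{[s,t]}([0,r])$. Let $\eps_0>0$ be small and set $\alpha:=H(1-\eps_0)$. On any interval where $K$ is not constant, its increment equals that of $-Z$ between the first and the last zero of $R$ in this interval. So $K$ and $R$ are $\alpha$-H\"older, like $Z$.

For the lower bound, set $\tau:=cr^{1/\alpha}$, with $c$ so small that $K$ and $R$ oscillate by at most $r$ on intervals of length $\tau$. Cut $[s,t]$ into intervals of length $\tau$ and at most one shorter interval. The function $K$ increases on at least $(K_{ts}-r)/r$ of the full intervals. Each of these contains a zero of $R$, so it lies in $\{R\le r\}$. Hence $T(r)\ge cr^{1/\alpha-1}(K_{ts}-r)$.

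For the upper bound, cut $[s,t]$ in the same way with $\tau:=r^{1/\beta}$, and keep only the intervals that meet $\{R\le r\}$. On these we have $R\le C_1r^{\alpha/\beta}$, for some $C_1\ge1$. So their number is at most $1+\tau^{-1}T(C_1r^{\alpha/\beta})$. Cut them further at the times at which $K-K_s$ first reaches a positive multiple of $r$. This adds at most $K_{ts}/r$ pieces. On each resulting piece $[u,v]$, we have
$$
\big|R_w-R_u-Z'_uX_{wu}\big|\le(\lambda+1)r\qquad\text{for }w\in[u,v].
$$
Recall that $R\ge0$. At a time $w\in[u,v]$ where $R_w\le r$, the path $Z'_uX$ is therefore within $(2\lambda+3)r$ of its minimum on $[u,v]$. As $X$ has sharp minima, each piece contributes at most $Cr^{1/H-\eps_0}$ to $T(r)$. Thus
\begin{equation}\label{EqRecursion}
T(r)\le Cr^{1/H-\eps_0}\Big(1+\frac{K_{ts}}r+r^{-1/\beta}\,T\big(C_1r^{\alpha/\beta}\big)\Big).
\end{equation}
Suppose that, for some $a\in[0,1/H]$,
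$$
T(r)\le Cr^{1/H-a}\Big(1+\frac{K_{ts}}r\Big)\qquad\text{for all }r>0.
$$
This is trivially true for $a=1/H$. Insert this bound in \eqref{EqRecursion}, and use $C_1r^{\alpha/\beta}\ge r$. We find that it also holds with
$$
\frac H\beta\,a+\eps_0\Big(1+\frac1\beta\Big)
$$
in place of $a$. Since $H<\beta$, finitely many iterations bring $a$ below $2\eps_0(\beta+1)/(\beta-H)$. As $\eps_0$ is arbitrary, the upper bound follows.
\end{proof}

Consider now an equation reflected in a domain $\{g>0\}$ of $\RR^n$, with $F$ and $g$ smooth,
$$
dY_t=F(Y_t)\,d\bX_t+\mathbf n(Y_t)\,d\Lambda_t.
$$
The direction of reflection $\mathbf n$ is a continuous vector field with $\mathbf ng>0$ on $\{g=0\}$. We use only the following properties of a solution $(Y,\Lambda)$ on $[0,1]$. We have $g(Y)\ge0$, and $\Lambda$ is non-decreasing and constant on the intervals where $g(Y)>0$. For some $\alpha>H/2$, both paths are $\alpha$-H\"older and
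\begin{equation}\label{EqReflected}
Y_{ts}=F(Y_s)X_{ts}+\int_s^t\mathbf n(Y_u)\,d\Lambda_u+O\big(|t-s|^{2\alpha}\big).
\end{equation}
These are the usual a priori estimates for a H\"older driver; see \cite{Aida,DGHT}. Uniqueness is not needed.

\begin{cor}
Assume that $X$ has sharp minima, which is almost surely the case for fractional Brownian motion with $H>1/4$. Assume that $(V_1g,\dots,V_\ell g)$ does not vanish on $\{g=0\}$. Then every solution spends zero time on the boundary, and every solution for which $\Lambda$ is not constant satisfies
$$
\big|\{t\in[0,1]:g(Y_t)\le r\}\big|=r^{1/H-1+o(1)}\qquad\text{as }r\to0.
$$
\end{cor}

\begin{proof}
Set $R:=g(Y)$, $K:=\int_0^\cdot(\mathbf ng)(Y_u)\,d\Lambda_u$ and $Z:=R-K$. The function $K$ is non-decreasing, and it is constant only if $\Lambda$ is. By \eqref{EqReflected} and Taylor's formula,
$$
Z_{ts}=\sum_iV_ig(Y_s)X^i_{ts}+O\big(|t-s|^{2\alpha}\big).
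$$
The zero set of $R$ has a neighbourhood in $[0,1]$ made of finitely many disjoint intervals on which $(V_ig(Y))_i$ does not vanish. Outside these intervals $R$ is bounded away from zero. On each of them $Z$ belongs to some class $\cD^1_{2\alpha,\lambda}$, and Theorem \ref{ThmReflection} applies.
\end{proof}

L\'evy's normalisation $r^{-1}$ thus gives the limit $0$ for $H<1/2$, and the limit $+\infty$ for $H>1/2$. For fractional Brownian motion reflected at its own minimum, the exponent $1/H-1$ agrees with Molchan's persistence exponent \cite{Molchan} and with the dimension of the record set found in \cite{BCSW}. Whether $r^{1-1/H}\mu^R_{[s,t]}([0,r])$ converges is a question that our estimates leave open.

\end{document}
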